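\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\NEXP}{\textup{\textsc{NExptime}}}
\newcommand{\EXP}{\textup{\textsc{Exptime}}}
\newcommand{\ACID}{\textup{ACID}}
\newcommand{\ACUID}{\textup{ACUID}}
\DeclareMathOperator{\src}{src}
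\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ba}{Ba}
\DeclareMathOperator{\Pd}{Pr}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\rk}{rk}

\title{The Unification Problem for Unions and Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equational theory \ACID{} describes an associative, commutative and idempotent
sum together with a product that distributes over it on both sides. The theory
\ACUID{} adds a zero. In 2004 Anantharaman, Narendran and Rusinowitch showed that
unification in these theories is \EXP-hard and belongs to \NEXP. We close this
gap by proving that both problems are \NEXP-complete. The lower bound holds
for a single matching equation with one constant and one variable, which occurs
five times. With more constants it holds for every theory between \ACID{} and
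the theory of commutative idempotent semirings. For \ACUID{} we extend the
upper bound to unification with free function symbols and to the positive theory.

The same laws govern union and product types. We prove that tallying, the
unification problem of polymorphic set-theoretic types under semantic subtyping,
is \NEXP-complete. The upper bound covers the full language with arrows,
negation, recursion and monomorphic variables. The lower bound needs only unions,
products, one basic type and one type variable.
\end{abstract}

\section{Introduction}

Union and Cartesian product are among the most basic ways of building sets of
structured objects. Their equational theory is simple: union is associative,
commutative and idempotent, and product distributes over union in each argument.
This theory is called \ACID, and \ACUID{} if the empty set is included. Its
\emph{unification problem} asks whether the variables in given equations can be
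replaced by terms so that the equations follow from these laws. Equivalently, it
asks whether equations built from union and pairing can be solved in finite sets
of binary trees.

Anantharaman, Narendran and Rusinowitch \cite{ANR04} proved that the problem is
\EXP-complete if the product distributes on one side only. For two-sided
distributivity they obtained an \EXP{} lower bound and a \NEXP{} upper bound. To
our knowledge these have remained the best bounds. Our main result is that the
two-sided problem is \NEXP-complete. Hardness already holds for equations of the
fixed form
\begin{equation}\label{eq:form}
X + a*(X + a*X) + X*X + G \;\doteq\; H,
\end{equation}
where $X$ is a variable and $a,G,H$ are ground terms over a single constant. In
particular, matching is as hard as unification.

\subsection{Motivation}

The first reason to study the problem comes from unification theory. The second
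distributive law takes us from equations over sets of words, which are well
understood, to equations over sets of trees, and the known bounds did not tell
whether this step has a computational cost. Our lower bound is also insensitive
to further laws for the product. It survives associativity and commutativity, and
so it determines the complexity of matching in idempotent semirings as well.

The second reason comes from programming languages. In type systems based on
\emph{semantic subtyping}, types denote sets and subtyping is inclusion
\cite{CX11,Cas21}. The role of unification is played there by the \emph{tallying
problem}: find a substitution that satisfies given subtyping constraints.
Castagna, Nguyen, Xu and Abate \cite{CNXA15} proved that tallying is decidable.
It is a central operation in type inference for these systems and in their
implementations \cite{CLN24,LN26}. We are not aware of a published determination
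of its complexity. We show that it is \NEXP-complete, and that the worst case is
reached without intersection, negation, arrows or recursion.

\subsection{Algebraic properties}

Every operation in an \ACID-term is monotone, so a term cannot directly say that
two sets are disjoint, or that one is the complement of another. The proof
replaces these missing operations by two effects, both visible in
\eqref{eq:form}.

A sum can force a \emph{choice}. If the tree $a*(a*u)$ has to belong to
$X + a*(X+a*X)$, then $X$ must contain one of $u$, $a*u$ and $a*(a*u)$. A short
ground term can describe exponentially many trees $u$, and so it can impose
exponentially many three-way choices.

A square can force \emph{compatibility}. If $X*X$ has to be contained in a ground
term, then any two chosen trees must form a permitted pair. We will see that
short ground terms describe enough compatibility relations to express the
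colourings of a graph of exponential size.

\section{Related work}

\subsection{Related work in unification theory}

The closest work is that of Anantharaman, Narendran and Rusinowitch
\cite{ANR03,ANR04}, whose upper bound we use for \ACID. They also show that
unification becomes undecidable when the product is associative, or associative
and commutative. For an ACUI operator with unary homomorphisms, Baader and
Narendran \cite{BN01} prove that unification is \EXP-complete while matching is
polynomial. Our result shows that there is no such difference for a binary
product.

\ACUID-equations are special \emph{set constraints}. With all Boolean operations,
satisfiability of set constraints is \NEXP-complete \cite{BGW93,AKVW93}. With
intersection and constructors only, it is \EXP-complete \cite{CP97}. We show that
union and constructors suffice for \NEXP-hardness, even with one variable. Both
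of our upper bound constructions adapt the method of guessing a closed set of
membership patterns, or equivalently a tree automaton, from
\cite{AKVW93,GTT99}.

The lower bound uses two known devices. One is to describe all violations of a
condition by a short sum of patterns with wildcards. It goes back to Meyer and
Stockmeyer \cite{MS72}. Dudenhefner, Martens and Rehof \cite{DMR17} apply it to an
ACI operator with distributivity in their \EXP{} lower bound for intersection
type unification, where they also express wildcards by iterated distributivity.
The other device is to check a global assignment by comparing one entry from each
of two tables, as in two-prover proof systems \cite{FRS94}.

\subsection{Related work in type theory}

Semantic subtyping for polymorphic types is due to Castagna and Xu \cite{CX11}.
We use the concrete model of Gesbert, Genev\`es and Laya\"ida \cite{GGL15}, who
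also show that subtyping is decidable in exponential time; see \cite{Cas21} for
an exposition. The algorithm of \cite{CNXA15} computes a complete set of
solutions of a tallying instance. We consider the question whether a solution
exists. The full type language contains all Boolean operations, so the results on
set constraints make \NEXP-hardness natural to expect for it. They do not account
for the fragment with one variable and no intersection or negation.

\medskip
\noindent{\bf Organization of the paper.}
Sec.~\ref{sec:terms} introduces the theories and their models.
Sec.~\ref{sec:matching} proves the lower bound for matching.
Sec.~\ref{sec:unification} derives the result for unification and extends it to
free function symbols. Sec.~\ref{sec:tallying} treats tallying, and
Sec.~\ref{sec:conclusion} concludes.

\section{Unions and products}\label{sec:terms}

\begin{definition}[Terms]
Terms are given by
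\[ s,t ::= c \mid X \mid 0 \mid s+t \mid s*t, \]
where $c$ ranges over a countably infinite set $\CC$ of free constants and $X$
over variables. A term without variables is \emph{ground}.
\end{definition}

The product binds more strongly than the sum. The size of a term is the number of
nodes in its syntax tree; no sharing is assumed.

\begin{definition}[\ACID{} and \ACUID]
The theory \ACID, on terms without $0$, has the axioms
\begin{align*}
&\textbf{\textup{(A)}}\ \ x+(y+z) = (x+y)+z
&&\textbf{\textup{(D$_l$)}}\ \ x*(y+z) = x*y+x*z\\
&\textbf{\textup{(C)}}\ \ x+y = y+x
&&\textbf{\textup{(D$_r$)}}\ \ (x+y)*z = x*z+y*z\\
&\textbf{\textup{(I)}}\ \ x+x = x
\end{align*}
The theory \ACUID{} has in addition $x+0=x$ and $x*0=0*x=0$.
\end{definition}

A \emph{tree} is a term built from free constants and $*$ alone. Let $\TT$ be the
set of trees. The power set $\calP(\TT)$ is a model of \ACUID: a constant $c$
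denotes $\{c\}$, the symbol $0$ denotes $\emptyset$, the sum is union, and
\[ M*N=\{\tau*\tau' \mid \tau\in M,\ \tau'\in N\}. \]
We write $\sem{t}$ for the value of $t$ under a given assignment of sets to the
variables. The following description of the free algebras is standard.

\begin{lemma}\label{lem:free}
Two ground terms are equal modulo \ACUID{} iff they have the same value in
$\calP(\TT)$. The values of ground terms are exactly the finite sets of trees.
The same holds for \ACID, terms without $0$, and nonempty finite sets.
\end{lemma}

\begin{proof}
The axioms hold in $\calP(\TT)$. By distributivity and the laws for $0$, each
ground term $t$ is provably equal to a sum of trees, where the empty sum is $0$.
The summands are the elements of $\sem{t}$. By (A), (C) and (I), their order and
multiplicity do not matter. If $t$ does not contain $0$, then the sum is nonempty
and the laws for $0$ are not used.
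\end{proof}

We need a second model. Let $\MM$ be the free commutative monoid on $\CC$; its
elements are \emph{monomials}. With union, elementwise product, $0=\emptyset$ and
$1=\{1\}$, the power set $\calP(\MM)$ is a commutative idempotent semiring. Again
a constant $c$ denotes $\{c\}$.

\begin{definition}[Intermediate theory]
An equational theory over $+$ and $*$, and possibly $0$ and $1$, is
\emph{intermediate} if it contains \ACID{} and holds in $\calP(\MM)$.
\end{definition}

Thus every theory between \ACID{} and the theory of commutative idempotent
semirings is intermediate. This includes \ACUID{} and its extensions by
associativity or commutativity of $*$.

\section{Matching with unions and products}\label{sec:matching}

\subsection{The matching problem}

Let $E$ be an equational theory.

\begin{problem}[$E$-matching]
Given equations $s_1\doteq t_1,\dots,s_k\doteq t_k$ in which all $t_i$ are
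ground, is there a substitution $S$ such that $S(s_i)=_E t_i$ for all $i$?
\end{problem}

The following examples show choice and compatibility in their smallest forms.

\begin{example}
Consider $X+a*X+b+a*(a*b)\doteq b+a*b+a*(a*b)$ in $\calP(\TT)$. The summand $a*X$
forces $X\subseteq\{b,a*b\}$. The tree $a*b$ on the right must come from $X$ or
from $a*X$. So the solutions are the three nonempty subsets of $\{b,a*b\}$, and
there is no least solution.
\end{example}

\begin{example}
The equation $X*X+a*a+b*b\doteq a*a+b*b$ is solved by $\{a\}$ and by $\{b\}$, but
by no set containing both $a$ and $b$. So there is no greatest solution.
\end{example}

\subsection{Succinct colourings}

We reduce from the following problem.

\begin{problem}[Succinct 3-colourability]\label{prob:col}
Given a Boolean circuit $C$ with $2n$ inputs, is there a map
$f\colon\{0,1\}^n\to\{0,1,2\}$ such that $f(x)\neq f(x')$ whenever $C(x,x')=1$?
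\end{problem}

If such a map exists, we call $C$ \emph{colourable}.

\begin{lemma}[Papadimitriou and Yannakakis \cite{PY86}]\label{lem:py}
Problem~\ref{prob:col} is \NEXP-complete.
\end{lemma}

Fix a circuit $C$ with $n\geq1$ and with gates of fan-in at most two. Number its
inputs $1,\dots,2n$ and its gates $2n+1,\dots,m$, where $m$ is the output gate.
For $w\in\{0,1\}^m$ put
\[ \src(w)=w_1\dots w_n,\qquad \tgt(w)=w_{n+1}\dots w_{2n}. \]
Call $w$ \emph{accepting} if $w_m=1$ and the bit of each gate is the correct
function of the bits of its arguments. Then $C(x,x')=1$ iff there is an accepting
$w$ with $\src(w)=x$ and $\tgt(w)=x'$.

For $0\le k\le4$ define $R_k\subseteq\{0,1\}^m\times\{0,1\}^n$ by
\begin{align*}
R_k&=\{(w,y)\mid y\neq\src(w)\} \qquad\text{for }k\neq2,\\
R_2&=\{(w,y)\mid y\neq\tgt(w)\text{ or $w$ is not accepting}\}.
\end{align*}

\begin{definition}[Compatible tables]
Maps $g\colon\{0,1\}^m\to\{0,1,2\}$ and $h\colon\{0,1\}^n\to\{0,1,2\}$ are
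\emph{compatible} if $(w,y)\in R_{g(w)+h(y)}$ for all $w$ and $y$.
\end{definition}

Only the sum of the two table entries is inspected. This is what will make the
reduction work for a commutative and associative product.

\begin{lemma}\label{lem:tables}
The circuit $C$ is colourable iff there are compatible tables.
\end{lemma}

\begin{proof}
``$\Longrightarrow$'': Given a colouring $f$, put $g(w)=f(\src(w))$ and
$h(y)=2-f(y)$. Then $g(w)+h(y)=2$ iff $f(\src(w))=f(y)$. If the sum is not $2$,
then $y\neq\src(w)$. If the sum is $2$, then $C(\src(w),y)=0$, so $w$ is not an
accepting word with $\tgt(w)=y$. In both cases $(w,y)\in R_{g(w)+h(y)}$.

``$\Longleftarrow$'': Given compatible tables, put $f(y)=2-h(y)$. Suppose that
$C(x,x')=1$, and take an accepting $w$ with $\src(w)=x$ and $\tgt(w)=x'$. The pair
$(w,x)$ lies in no $R_k$ with $k\neq2$, so $g(w)+h(x)=2$. The pair $(w,x')$ does
not lie in $R_2$, so $g(w)+h(x')\neq2$. Hence $f(x)\neq f(x')$.
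\end{proof}

A \emph{pattern} is a word over $\{0,1,?\}$. A binary word of the same length
\emph{matches} it if the two agree at every position where the pattern has a bit.
A \emph{box} is a pair $(\pi,\rho)$ of patterns of lengths $m$ and $n$. It
\emph{covers} the pairs $(w,y)$ such that $w$ matches $\pi$ and $y$ matches
$\rho$.

\begin{lemma}\label{lem:boxes}
For each $k$ one can compute in polynomial time a nonempty set $\calB_k$ of boxes
that together cover exactly the pairs in $R_k$.
\end{lemma}

\begin{proof}
The condition $y\neq\src(w)$ is described by $2n$ boxes: for each $i\le n$ and
each bit $b$, fix $w_i=b$ and $y_i=1-b$ and leave all other positions open. The
condition $y\neq\tgt(w)$ is described in the same way, with $w_{n+i}$ in place of
$w_i$. The condition that $w$ is not accepting is described by the box that fixes
$w_m=0$, together with at most four boxes per gate. Each of these fixes the bits
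of the arguments and gives the gate the wrong bit.
\end{proof}

\subsection{\NEXP{} lower bound}

We use distinct constants
\[ a,\qquad p_i^0,\ p_i^1\quad(1\le i\le m),\qquad q_i^0,\ q_i^1\quad(1\le i\le n), \]
and the abbreviations $p_i^?=p_i^0+p_i^1$ and $q_i^?=q_i^0+q_i^1$. For patterns
$\pi$ of length $m$ and $\rho$ of length $n$ let
\[
P[\pi]=p_1^{\pi_1}*(p_2^{\pi_2}*(\cdots*p_m^{\pi_m})),\qquad
Q[\rho]=q_1^{\rho_1}*(q_2^{\rho_2}*(\cdots*q_n^{\rho_n})).
\]
These terms have linear size. For binary words $w$ and $y$, the terms $P[w]$ and
$Q[y]$ are trees, which we call \emph{items}. The value of $P[\pi]$ is the set of
all $P[w]$ such that $w$ matches $\pi$, and likewise for $Q[\rho]$. Put
\[ P=P[?\cdots?],\qquad Q=Q[?\cdots?],\qquad U=P+Q, \]
so that $U$ denotes the set of all items.

For a term $t$ write $a^0t=t$ and $a^{k+1}t=a*(a^kt)$, and let
\[ A(t)=t+a*(t+a*t). \]
Modulo \ACID{} we have $A(t)=a^0t+a^1t+a^2t$. The equation associated with $C$ is
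\begin{equation}\label{eq:main}
A(X)+X*X+G\;\doteq\;a^2U+G,
\end{equation}
where $G=G_1+G_2+G_3$ and
\begin{align*}
G_1&=a^0U+a^1U+a^3U+a^4U &&\text{(other shifts)}\\
G_2&=A(P)*A(P)+A(Q)*A(Q) &&\text{(same table)}\\
G_3&=\sum_{i,j\in\{0,1,2\}}\ \sum_{(\pi,\rho)\in\calB_{i+j}}
 \Bigl((a^iP[\pi])*(a^jQ[\rho])+(a^jQ[\rho])*(a^iP[\pi])\Bigr)
 &&\text{(compatibility)}
\end{align*}
By Lemma~\ref{lem:boxes}, the equation is computable from $C$ in polynomial time.

The intended meaning of $a^iP[w]\in X$ is $g(w)=i$, and that of $a^jQ[y]\in X$ is
$h(y)=j$. The summand $a^2U$ forces every table entry to receive a value. The
summand $X*X$ checks all pairs of entries.

\begin{lemma}\label{lem:complete}
If $C$ is colourable, then \eqref{eq:main} is solvable modulo \ACID.
\end{lemma}

\begin{proof}
Take compatible tables $g,h$ by Lemma~\ref{lem:tables}. Assign to $X$ the
nonempty finite set
\[ \{a^{g(w)}P[w]\mid w\in\{0,1\}^m\}\ \cup\ \{a^{h(y)}Q[y]\mid y\in\{0,1\}^n\}. \]
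We verify three inclusions in $\calP(\TT)$.
\begin{itemize}
\item $\sem{a^2U}\subseteq\sem{A(X)}$. For each item $u$ we have
$a^iu\in\sem{X}$ for some $i\le2$, and $a^2u=a^{2-i}(a^iu)$.
\item $\sem{A(X)}\subseteq\sem{a^2U+G_1}$. Every tree on the left is $a^ku$ for
an item $u$ and some $k\le4$.
\item $\sem{X*X}\subseteq\sem{G_2+G_3}$. A product of two trees from the same
table lies in $\sem{G_2}$. For the remaining products, consider
$a^{g(w)}P[w]$ and $a^{h(y)}Q[y]$. By compatibility, a box in
$\calB_{g(w)+h(y)}$ covers $(w,y)$. So their product, in either order, lies in
$\sem{G_3}$.
\end{itemize}
Hence the two sides of \eqref{eq:main} have the same value, and
Lemma~\ref{lem:free} applies.
\end{proof}

\begin{lemma}\label{lem:sound}
If \eqref{eq:main} has a solution in $\calP(\MM)$, then $C$ is colourable.
\end{lemma}

\begin{proof}
Fix a solution. In this proof all values are taken in $\calP(\MM)$. Distinct
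items remain distinct as monomials, because each constant records its position.
Define the \emph{weight} of a monomial as its total degree in
$p_1^0,p_1^1,q_1^0,q_1^1$. The monomials of $\sem{a^2U+G_1}$ have weight $1$, and
those of $\sem{G_2+G_3}$ have weight $2$.

Since $X$ is a summand of the left side, $\sem{X}$ is contained in the value of
the right side. So every element of $\sem{X}$ has weight at least $1$, and every
element of $\sem{X*X}$ has weight at least $2$.

Let $u$ be an item. The monomial $a^2u$ belongs to the right side, hence to the
left side. It has weight $1$, so it lies in neither $\sem{X*X}$ nor
$\sem{G_2+G_3}$. Its degree in $a$ is $2$, so it does not lie in $\sem{G_1}$.
Therefore $a^2u\in\sem{A(X)}$, which means that $a^iu\in\sem{X}$ for some
$i\in\{0,1,2\}$. Choosing such an exponent for each item, we obtain tables $g,h$
with
\[ a^{g(w)}P[w]\in\sem{X},\qquad a^{h(y)}Q[y]\in\sem{X}\qquad\text{for all }w,y. \]

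Now fix $w$ and $y$. The monomial $\mu=a^{g(w)+h(y)}P[w]Q[y]$ lies in
$\sem{X*X}$, hence in the right side. It contains both a $p$-constant and a
$q$-constant, and on the right side such monomials occur only in $\sem{G_3}$.
Thus $\mu=a^kP[w']Q[y']$ for some $k$ and some $(w',y')\in R_k$. Comparing
exponents gives $k=g(w)+h(y)$, $w'=w$ and $y'=y$. So the tables are compatible,
and $C$ is colourable by Lemma~\ref{lem:tables}.
\end{proof}

\begin{theorem}\label{thm:lower}
For every intermediate theory $E$, the $E$-matching problem is \NEXP-hard. This
holds for a single equation with a single variable that occurs five times.
\end{theorem}

\begin{proof}
If $C$ is colourable, then \eqref{eq:main} is solvable modulo \ACID{} by
Lemma~\ref{lem:complete}, and hence modulo $E$. Conversely, let $S$ solve
\eqref{eq:main} modulo $E$. Evaluate $S(X)$ in $\calP(\MM)$, assigning arbitrary
values to any variables in it. Since $E$ holds in $\calP(\MM)$, the result solves
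\eqref{eq:main} there, and $C$ is colourable by Lemma~\ref{lem:sound}. The claim
follows from Lemma~\ref{lem:py}.
\end{proof}

\begin{corollary}\label{cor:semirings}
Matching is \NEXP-complete for the theory of idempotent semirings and for the
theory of commutative idempotent semirings.
\end{corollary}

\begin{proof}
Hardness is Theorem~\ref{thm:lower}. As in Lemma~\ref{lem:free}, ground terms
modulo these theories are finite sets of words, respectively of monomials. Take a
solution of an instance of size $k$. From the value of each variable, delete all
elements that are not factors of an element of some right side. The left sides
cannot grow. They do not shrink either, because each of their elements lies in a
right side, and so all elements used to form it are kept.

It therefore suffices to guess, for each variable, a set of words or monomials of
length at most $k$ over the constants of the instance. The values of all subterms
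then consist of elements of length at most $k^2$, and they can be computed in
exponential time.
\end{proof}

\subsection{\NEXP{} lower bound with one constant}\label{sec:one}

Let $c_1,\dots,c_k$ be the constants of \eqref{eq:main}, and fix a constant $c$.
Put $c^{(1)}=c$ and $c^{(i+1)}=c*c^{(i)}$. Let $e$ be the operation on terms over
$c_1,\dots,c_k$ that replaces each $c_i$ by the tree $c^{(i)}*c^{(k+1-i)}$. We
write
\[ \ell_C\doteq r_C \]
for the image of \eqref{eq:main} under $e$. It has polynomial size and is of the
form \eqref{eq:form}.

\begin{lemma}\label{lem:one}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The circuit $C$ is colourable.
\item The equation $\ell_C\doteq r_C$ is solved by a nonempty finite set of trees
over $c$.
\item The equation $\ell_C\doteq r_C$ has a solution in $\calP(\TT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)$\Rightarrow$(ii), apply $e$ to the set constructed in
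Lemma~\ref{lem:complete}. The implication (ii)$\Rightarrow$(iii) is trivial.

For (iii)$\Rightarrow$(i), we first check that $e$ is injective on trees over
$c_1,\dots,c_k$. The trees $e(c_i)$ are pairwise distinct and have $k+1$ leaves
each, while the image of a product has at least $2(k+1)$ leaves. So a constant and
a product never have the same image, and injectivity follows by induction.

Let $M$ solve $\ell_C\doteq r_C$. Since $X$ is a summand of $\ell_C$, we have
$M\subseteq\sem{r_C}$, and so $M=e(M')$ for a set $M'$ of trees over
$c_1,\dots,c_k$. As $e$ is injective and commutes with unions and products, $M'$
solves \eqref{eq:main} in $\calP(\TT)$. Replacing each tree by the product of its
leaves in $\MM$ gives a solution in $\calP(\MM)$. Now apply
Lemma~\ref{lem:sound}.
\end{proof}

\begin{corollary}\label{cor:one}
Matching modulo \ACID{} and matching modulo \ACUID{} are \NEXP-hard for equations
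of the form \eqref{eq:form} over one constant. So is the solvability of such
equations in arbitrary sets of trees.
\end{corollary}

\begin{proof}
Combine Lemmas~\ref{lem:free}, \ref{lem:py} and~\ref{lem:one}.
\end{proof}

\section{Unification with unions and products}\label{sec:unification}

\subsection{The unification problem}

\begin{problem}[$E$-unification]
Given equations $s_1\doteq t_1,\dots,s_k\doteq t_k$, is there a substitution $S$
such that $S(s_i)=_E S(t_i)$ for all $i$?
\end{problem}

\begin{lemma}[Anantharaman, Narendran and Rusinowitch \cite{ANR04}]\label{lem:anr}
\ACID-unification and \ACUID-unification belong to \NEXP.
\end{lemma}

Matching is a special case of unification. So Lemma~\ref{lem:anr} and
Corollary~\ref{cor:one} give our main result.

\begin{theorem}\label{thm:main}
Unification and matching are \NEXP-complete, both modulo \ACID{} and modulo
\ACUID. They remain so for one equation with one variable and one constant.
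\end{theorem}

\subsection{\NEXP{} upper bound with free function symbols}

In \emph{general} $E$-unification the equations may contain free function symbols
of any arity. The \emph{positive theory} of $E$ consists of the sentences, built
from equations by $\wedge$, $\vee$, $\forall$ and $\exists$, that hold in all
models of $E$. Both reduce to the following problem.

\begin{problem}[$E$-unification with constant restrictions]\label{prob:cr}
Given finitely many equations and finitely many pairs $(X,c)$, is there an
$E$-unifier $S$ of the equations such that $c$ does not occur in $S(X)$ for any of
the given pairs?
\end{problem}

\begin{lemma}[Baader and Schulz \cite{BS96}]\label{lem:bs}
Let $E$ have a model with at least two elements. Then general $E$-unification and
the positive theory of $E$ reduce to Problem~\ref{prob:cr} in nondeterministic
polynomial time.
\end{lemma}

Fix an instance of Problem~\ref{prob:cr} for \ACUID. Let $N$ be the set of
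subterms of its equations and $\CC_0$ the set of free constants in them. In a
unifier we may replace all variables and all constants outside $\CC_0$ by $0$. So
by Lemma~\ref{lem:free} we are looking for finite sets of trees over $\CC_0$.

\begin{definition}[State]
A \emph{state} is a pair $(M,K)$ with $M\subseteq N$ and $K\subseteq\CC_0$ such
that
\begin{itemize}
\item $0\notin M$, and a sum $s+t\in N$ lies in $M$ iff $s\in M$ or $t\in M$;
\item for each equation $s\doteq t$ we have $s\in M$ iff $t\in M$;
\item for each restriction $(X,c)$, if $X\in M$ then $c\notin K$.
\end{itemize}
The state is \emph{live} if $M\neq\emptyset$.
\end{definition}

Every pair $(\emptyset,K)$ is a state.

\begin{definition}[Ranked automaton]
A \emph{ranked automaton} consists of a set $Z$ of states and maps
$\iota\colon\CC_0\to Z$, $\delta\colon Z\times Z\to Z$ and $\rk\colon Z\to\NN$
with the following properties.
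\begin{enumerate}[label=(\alph*)]
\item If $\iota(c)=(M,K)$, then $K=\{c\}$, and $M$ contains $c$, no other free
constant and no product.
\item If $\delta((M_1,K_1),(M_2,K_2))=(M,K)$, then $K=K_1\cup K_2$, the set $M$
contains no free constant, and a product $s*t\in N$ lies in $M$ iff $s\in M_1$
and $t\in M_2$.
\item If $\delta(z_1,z_2)$ is live, then $z_1$ and $z_2$ are live and have smaller
rank than $\delta(z_1,z_2)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:automaton}
The instance is solvable iff it has a ranked automaton.
\end{lemma}

\begin{proof}
``$\Longrightarrow$'': Fix a solution in finite sets. To a tree $\tau$ over
$\CC_0$ assign the state
\[ z(\tau)=\bigl(\{s\in N\mid\tau\in\sem{s}\},\ \{c\mid c\text{ occurs in }\tau\}\bigr). \]
Let $Z$ consist of these states and all states $(\emptyset,K)$. Only finitely
many trees have a live state. So for each live $z\in Z$ we can choose a tree
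$\tau_z$ of maximal height among those with state $z$. Let $\rk(z)$ be this
height, and give all other states rank $0$. Put $\iota(c)=z(c)$. For
$z_1=(M_1,K_1)$ and $z_2=(M_2,K_2)$ put
\[
\delta(z_1,z_2)=
\begin{cases}
z(\tau_{z_1}*\tau_{z_2})&\text{if $z_1$ and $z_2$ are live,}\\
(\emptyset,K_1\cup K_2)&\text{otherwise.}
\end{cases}
\]
Properties (a) and (b) hold by construction. If $z=\delta(z_1,z_2)$ is live, then
the first case applies. By maximality, $\rk(z)$ is at least the height of
$\tau_{z_1}*\tau_{z_2}$, which exceeds $\rk(z_1)$ and $\rk(z_2)$. This proves (c).

``$\Longleftarrow$'': Run the automaton bottom-up on a tree $\tau$ over $\CC_0$,
and let $(M_\tau,K_\tau)$ be the state it reaches. Then $K_\tau$ is the set of
constants in $\tau$. Assign to each variable $X$ the set
$\{\tau\mid X\in M_\tau\}$. By (c) and induction on $\tau$, a tree that reaches a
live state has height at most the rank of that state. So the assigned sets are
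finite.

Induction on $s\in N$ shows that $\tau\in\sem{s}$ iff $s\in M_\tau$. For
constants and products this uses (a) and (b), and for $0$ and sums it uses the
first condition on states. The second condition now shows that the equations
hold, and the third that the restrictions hold.
\end{proof}

\begin{theorem}
For \ACUID, unification with constant restrictions, general unification and the
positive theory are \NEXP-complete.
\end{theorem}

\begin{proof}
There are exponentially many states. Only the order of the ranks matters, so they
can be taken below $|Z|$. Hence a ranked automaton can be guessed and checked in
exponential time. Lemmas~\ref{lem:automaton} and~\ref{lem:bs} give the three
upper bounds.

The first two problems contain \ACUID-unification, so they are hard by
Theorem~\ref{thm:main}. For the third, regard $c$ as a variable. The sentence
$\forall c\,\exists X\,(\ell_C=r_C)$ holds in all models of \ACUID{} if
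$\ell_C\doteq r_C$ is solved by a ground term over $c$. Conversely, if it holds
in $\calP(\TT)$, then the equation has a solution there. By Lemma~\ref{lem:one},
the sentence belongs to the positive theory iff $C$ is colourable.
\end{proof}

\section{On the complexity of tallying}\label{sec:tallying}

\subsection{The tallying problem}

We recall the types and their model \cite{GGL15,Cas21}.

\begin{definition}[Set-theoretic types]
Types are the regular, possibly infinite terms generated by
\[ s,t::=\alpha\mid b\mid s\times t\mid s\to t\mid s\vee t\mid\neg t\mid\mathbf{0} \]
in which every infinite branch passes through infinitely many symbols $\times$ or
$\to$. Here $\alpha$ ranges over type variables and $b$ over basic types.
\end{definition}

A type is given as a finite graph in which every cycle contains a product or an
arrow. Intersection $\wedge$ is defined from $\vee$ and $\neg$.

Each basic type $b$ denotes a set $B(b)$ of basic values $\kappa$. We make two
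assumptions. Some basic type is nonempty. Moreover, given finitely many basic
types and a subset of them, one can decide in exponential time whether some basic
value belongs to exactly the types in that subset. Both hold for the usual
choices, such as atoms and integer intervals.

\begin{definition}[Semantic subtyping]
The domain $\DD$ consists of the finite objects
\[
d::=\kappa^\Lambda\mid(d,d)^\Lambda\mid\{(d,\partial),\dots,(d,\partial)\}^\Lambda,
\qquad \partial::=d\mid\Omega,
\]
where the label $\Lambda$ is a finite set of type variables, the set of pairs may
be empty, and $\Omega\notin\DD$. Types are interpreted by
\begin{align*}
\sem{\alpha}&=\{d\mid\alpha\text{ belongs to the outermost label of }d\},\\
\sem{b}&=\{\kappa^\Lambda\mid\kappa\in B(b)\},\\
\sem{s\times t}&=\{(d,d')^\Lambda\mid d\in\sem{s},\ d'\in\sem{t}\},\\
\sem{s\to t}&=\{F^\Lambda\mid\text{for all }(d,\partial)\in F,\
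 d\in\sem{s}\text{ implies }\partial\in\sem{t}\},
\end{align*}
where $F$ ranges over the finite sets of pairs, and by reading $\vee$, $\neg$ and
$\mathbf{0}$ as union, complement in $\DD$ and the empty set. We write $s\le t$
if $\sem{s}\subseteq\sem{t}$.
\end{definition}

Membership of $d$ in $\sem{t}$ is well defined by induction on $d$ and, for fixed
$d$, on the Boolean structure of $t$.

\begin{problem}[Tallying]\label{prob:tally}
Given constraints $s_1\dotleq t_1,\dots,s_k\dotleq t_k$ and a finite set $\Delta$
of type variables, is there a type substitution $S$ that fixes every variable in
$\Delta$ and satisfies $S(s_i)\le S(t_i)$ for all $i$?
\end{problem}

\subsection{\NEXP{} lower bound}

Fix a basic type $b$ and a value $\kappa\in B(b)$. We read the terms $\ell_C$ and
$r_C$ of Sec.~\ref{sec:one} as types $\ell$ and $r$, by replacing $c$, $X$, $+$
and $*$ with $b$, $\alpha$, $\vee$ and $\times$. We take $\Delta=\emptyset$.

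\begin{lemma}\label{lem:tally-lower}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The circuit $C$ is colourable.
\item There is a type substitution $S$ with $\sem{S(\ell)}=\sem{r}$.
\item The constraint $\ell\times r\dotleq r\times\ell$ is solvable.
\item The constraint $\ell\to\ell\dotleq r\to r$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
The operations that interpret $\vee$ and $\times$ on $\calP(\DD)$ satisfy \ACID.
So (i) implies (ii) by Lemmas~\ref{lem:one} and~\ref{lem:free}.

For the converse, represent each tree $\tau$ over $c$ by an element of $\DD$:
\[ d_c=\kappa^\emptyset,\qquad d_{\tau*\tau'}=(d_\tau,d_{\tau'})^\emptyset. \]
For a type $t$ let $\varphi(t)=\{\tau\mid d_\tau\in\sem{t}\}$. Then
\[
\varphi(b)=\{c\},\qquad
\varphi(s\vee t)=\varphi(s)\cup\varphi(t),\qquad
\varphi(s\times t)=\varphi(s)*\varphi(t).
\]
So if $S$ satisfies (ii), then $\varphi(S(\alpha))$ solves $\ell_C\doteq r_C$ in
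$\calP(\TT)$, and (i) follows from Lemma~\ref{lem:one}.

Clearly (ii) implies (iii) and (iv). For the converse implications, note that
$\sem{S(\ell)}$ and $\sem{r}$ are nonempty for every $S$, since both contain the
value of the common ground summand. Hence a solution of (iii) gives both
inclusions between them.

Finally, let $S$ solve (iv). If $d\in\sem{r}$, then $\{(d,\Omega)\}^\emptyset$
is not in $\sem{r\to r}$. It is therefore not in $\sem{S(\ell)\to S(\ell)}$, so
$d\in\sem{S(\ell)}$. If $d'\in\sem{S(\ell)}$, choose any $d\in\sem{r}$. Then
$\{(d,d')\}^\emptyset$ lies in $\sem{S(\ell)\to S(\ell)}$, hence in
$\sem{r\to r}$, and so $d'\in\sem{r}$.
\end{proof}

\subsection{\NEXP{} upper bound}

Fix an instance of Problem~\ref{prob:tally}, given as one graph with a single node
for each variable. We identify a node with the type that it represents. Let
$\calU$ be the set of variable nodes outside $\Delta$. Let $\calR$ be the set of
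nodes that are basic types, products, arrows or variables in $\Delta$.

A \emph{profile} is a subset $p$ of $\calR\cup\calU$. Every node $t$ is the output
of an acyclic Boolean circuit whose inputs lie in $\calR\cup\calU$. We write
$p\models t$ if this circuit is true when exactly the inputs in $p$ are true. By
convention, $\Omega\models t$ never holds. For a basic value $\kappa$, profiles
$p,q$, and $q'$ a profile or $\Omega$, put
\begin{align*}
\Ba(\kappa)&=\{b\in\calR\mid\kappa\in B(b)\},\\
\Pd(p,q)&=\{s\times t\in\calR\mid p\models s\text{ and }q\models t\},\\
\Ar(p,q')&=\{s\to t\in\calR\mid p\models s\text{ implies }q'\models t\}.
\end{align*}

\begin{definition}[Shapes]
For a set $\Pi$ of profiles, $\Sh(\Pi)$ is the set of all unions $\Lambda\cup K$
in which $\Lambda\subseteq\Delta\cap\calR$ and $K$ is one of the following:
\begin{itemize}
\item $\Ba(\kappa)$ for a basic value $\kappa$;
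\item $\Pd(p,q)$ with $p,q\in\Pi$;
\item an intersection of finitely many sets $\Ar(p,q')$ with $p\in\Pi$ and
$q'\in\Pi\cup\{\Omega\}$, where the empty intersection is the set of all arrow
nodes.
\end{itemize}
\end{definition}

\begin{definition}[Certificate]
A set $\Pi$ of profiles is a \emph{certificate} if
\begin{enumerate}[label=(\alph*)]
\item for every $p\in\Pi$ and every constraint $s\dotleq t$, if $p\models s$ then
$p\models t$;
\item for every $\theta\in\Sh(\Pi)$ there is a $p\in\Pi$ with
$p\cap\calR=\theta$.
\end{enumerate}
\end{definition}

For a substitution $S$ that fixes $\Delta$, and for $d\in\DD$, let
\[ \prof_S(d)=\{t\in\calR\cup\calU\mid d\in\sem{S(t)}\}, \]
and put $\prof_S(\Omega)=\Omega$.

\begin{lemma}\label{lem:profile}
For every node $t$ we have $d\in\sem{S(t)}$ iff $\prof_S(d)\models t$. Moreover,
if $d$ has outermost label $\Lambda$, then
$\prof_S(d)\cap\calR=(\Lambda\cap\calR)\cup K$, where
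\[
K=\begin{cases}
\Ba(\kappa)&\text{if }d=\kappa^\Lambda,\\
\Pd(\prof_S(d_1),\prof_S(d_2))&\text{if }d=(d_1,d_2)^\Lambda,\\
\bigcap_{(d',\partial)\in F}\Ar(\prof_S(d'),\prof_S(\partial))
 &\text{if }d=F^\Lambda.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first claim follows by induction on the Boolean circuit of $t$. The second is
the definition of the interpretation on the four kinds of nodes in $\calR$, with
the first claim applied to the components of $d$. For variable nodes we use that
$S$ fixes $\Delta$.
\end{proof}

\begin{lemma}\label{lem:certificate}
The instance is solvable iff it has a certificate.
\end{lemma}

\begin{proof}
``$\Longrightarrow$'': Let $S$ be a solution and $\Pi=\{\prof_S(d)\mid d\in\DD\}$.
Property (a) follows from the first claim of Lemma~\ref{lem:profile}. For (b),
let $\theta=\Lambda\cup K\in\Sh(\Pi)$. For each profile used to form $K$, choose
an element of $\DD$ with that profile. Form the corresponding basic value, pair or
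finite set of pairs, and give it the label $\Lambda$. By
Lemma~\ref{lem:profile}, the resulting element $d$ has
$\prof_S(d)\cap\calR=\theta$.

``$\Longleftarrow$'': Let $\Pi$ be a certificate. For each $\theta\in\Sh(\Pi)$
choose $p_\theta\in\Pi$ with $p_\theta\cap\calR=\theta$. In the graph of the
instance, replace each node $\alpha\in\calU$ by the Boolean expression
\begin{equation}\label{eq:solution}
\bigvee_{\substack{\theta\in\Sh(\Pi)\\ \alpha\in p_\theta}}
\Bigl(\ \bigwedge_{t\in\theta}t\ \wedge\bigwedge_{t\in\calR\setminus\theta}\neg t\Bigr),
\end{equation}
whose leaves are the existing nodes of $\calR$. A cycle that passes through one of
the new expressions passes through a node of $\calR$. That node has successors,
so it is a product or an arrow. Hence every node of the new graph represents a
type. Let $S(\alpha)$ be the type at the node that replaces $\alpha$, and let $S$
fix all other variables. Each old node $t$ now represents $S(t)$.

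We show $\prof_S(d)\in\Pi$ by induction on $d$. By the induction hypothesis, the
components of $d$ other than $\Omega$ have profiles in $\Pi$. So
$\theta=\prof_S(d)\cap\calR$ belongs to $\Sh(\Pi)$ by Lemma~\ref{lem:profile}.
For $\theta'\in\Sh(\Pi)$, the element $d$ belongs to the conjunction that
\eqref{eq:solution} associates with $\theta'$ iff $\theta'=\theta$. Therefore
$d\in\sem{S(\alpha)}$ iff $\alpha\in p_\theta$, for every $\alpha\in\calU$. This
shows $\prof_S(d)=p_\theta\in\Pi$.

By (a) and Lemma~\ref{lem:profile}, $S$ satisfies every constraint.
\end{proof}

\begin{theorem}\label{thm:tally}
The tallying problem is \NEXP-complete. It is \NEXP-hard for one constraint
between finite types built from one variable and one basic type by $\vee$ and
$\times$. It is also \NEXP-hard for one constraint of the form
$s\to s\dotleq t\to t$, where $s,t$ are such types and $t$ is ground.
\end{theorem}

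\begin{proof}
Hardness follows from Lemmas~\ref{lem:py} and~\ref{lem:tally-lower}.

For membership, let the graph have $k$ nodes. Guess a set $\Pi$ of at most $2^k$
profiles. The sets $\Ba(\kappa)$ can be listed in exponential time by our
assumption on basic types, and the sets $\Pd(p,q)$ and $\Ar(p,q')$ by direct
evaluation. Closing the last family under intersection also takes exponential
time, since there are at most $2^k$ sets of arrow nodes. Thus we can compute
$\Sh(\Pi)$ and check (a) and (b) in exponential time. The procedure is correct by
Lemma~\ref{lem:certificate}.
\end{proof}

\begin{corollary}
Every solvable tallying instance has a solution that is represented by a graph of
singly exponential size and contains no variables outside $\Delta$.
\end{corollary}

\begin{proof}
The graph built with \eqref{eq:solution} has both properties.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

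Unification modulo \ACID{} and \ACUID{} is \NEXP-complete. The second
distributive law therefore makes the problem strictly harder than the one-sided
problem, unless $\EXP=\NEXP$. One matching equation with one unknown already has
the full complexity, and the same equation shows that tallying is hard on a small
fragment of set-theoretic types.

Two questions remain. Our equation contains its variable five times, and we do not
know the least number of occurrences for which the problem is \NEXP-hard. Also,
the upper bound for tallying constructs recursive types. Our lower bound is
unaffected if solutions are required to be finite types, but the upper bound
argument does not apply to that variant.

\end{document}
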